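# A short proof of the viscoelastic limit for an elastic body with viscous inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casado-Díaz (2024) showed that an elastic body with periodic inclusions of an incompressible viscous fluid homogenizes to a viscoelastic body with memory. We give a short proof under the same hypotheses. It needs no pressure and no extension operators for perforated domains. One explicit test function and one orthogonal projection reduce the microstructure to a linear ordinary differential equation with a bounded self-adjoint generator. The effective coefficients and their properties are read off from its solution. We also correct one assertion of the original theorem: the term carrying the initial data converges exponentially to a residual stress, which need not be zero.

## 1. The theorem

Let $N\ge2$, let $\Omega\subset\mathbb R^N$ be bounded and open, and let $Y=(-\frac12,\frac12)^N$. Let $O$ be a nonempty connected Lipschitz open set with $\overline O\subset Y$ and outer normal $\nu$. Put $Y^s=Y\setminus\overline O$ and
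$$m(g)=\int_{\partial O}g\cdot\nu .$$
We write $\mathbb S$ for the symmetric matrices, $e$ for the symmetric gradient, a dot for $\partial_t$, and $\sharp$ for $Y$-periodicity. Function spaces are vector or matrix valued as the context requires.

The fluid region $\Omega^l_\varepsilon$ is the union of the sets $\varepsilon(k+O)$ over the $k\in\mathbb Z^N$ with $\varepsilon(k+Y)\subset\Omega$. Its indicator function is $\chi_\varepsilon$. The solid region is $\Omega^s_\varepsilon=\Omega\setminus\overline{\Omega^l_\varepsilon}$. Fix $\rho^s,\rho^l,\mu,T>0$ and a symmetric positive definite $A\in\mathcal L(\mathbb S)$. For $0<t<T$ we consider
$$
\begin{cases}
\rho^s\ddot u_\varepsilon-\operatorname{div}Ae(u_\varepsilon)=f_\varepsilon&\text{in }\Omega^s_\varepsilon,\\
\rho^l\dot v_\varepsilon-\operatorname{div}(2\mu e(v_\varepsilon)-p_\varepsilon I)=f_\varepsilon,\quad \operatorname{div}v_\varepsilon=0&\text{in }\Omega^l_\varepsilon,\\
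\dot u_\varepsilon=v_\varepsilon,\quad Ae(u_\varepsilon)\nu=(2\mu e(v_\varepsilon)-p_\varepsilon I)\nu&\text{on }\partial\Omega^l_\varepsilon,\\
u_\varepsilon=0&\text{on }\partial\Omega,\\
(u_\varepsilon,\dot u_\varepsilon,v_\varepsilon)=(u^0_\varepsilon,u^1_\varepsilon,v^0_\varepsilon)&\text{at }t=0,
\end{cases}\tag{1}
$$
where $\operatorname{div}v^0_\varepsilon=0$.

For a function $F$ extended by zero, its *unfolding* is $\mathcal T_\varepsilon F(x,y)=F(\varepsilon k+\varepsilon y)$ for $x\in\varepsilon(k+Y)$ and $y\in Y$. Unfolding preserves products, and $\int_{\mathbb R^N\times Y}\mathcal T_\varepsilon F=\int_{\mathbb R^N}F$.

The hypotheses are those of [CD, Theorems 4.5 and 4.11]. As there, $u^0_\varepsilon$ is given on all of $\Omega$, and along a sequence $\varepsilon\to0$,
$$
\begin{gathered}
f_\varepsilon\rightharpoonup f\ \text{ in }L^1(0,T;L^2(\Omega)),\qquad u^0_\varepsilon\rightharpoonup u^0\ \text{ in }H^1_0(\Omega),\\
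(1-\chi_\varepsilon)u^1_\varepsilon\rightharpoonup|Y^s|u^1,\qquad \chi_\varepsilon v^0_\varepsilon\rightharpoonup|O|v^0\quad\text{in }L^2(\Omega),\\
\mathcal T_\varepsilon\nabla u^0_\varepsilon\rightharpoonup\nabla u^0+\nabla_yu^0_1\ \text{ in }L^2(\Omega\times Y^s),\qquad u^0_1\in L^2(\Omega;H^1_\sharp(Y^s)).
\end{gathered}\tag{2}
$$
Put
$$\bar\rho=\rho^s|Y^s|+\rho^l|O|,\qquad j=\rho^s|Y^s|u^1+\rho^l|O|v^0,\qquad g^0=\big(e(u^0)y+u^0_1\big)\big|_{\partial O},$$
and $\mathcal U=W^{1,\infty}(0,T;L^2(\Omega))\cap L^\infty(0,T;H^1_0(\Omega))$. We extend $u_\varepsilon$ to the fluid by $u_\varepsilon=u^0_\varepsilon+\int_0^tv_\varepsilon$.

**Theorem 1.** *There are $A_h\in\mathcal L(\mathbb S)$, $\sigma_*\in\mathbb S$, constants $\lambda,\Lambda>0$, and smooth functions*
$$S:[0,\infty)\to\mathcal L(\mathbb S),\qquad R:[0,\infty)\to\mathcal L(H^{1/2}(\partial O);\mathbb S),$$
*all depending only on $O,A,\mu$, with the following properties.*

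**(a)** *$A_h$ is symmetric and positive definite, and $S(t)$ is symmetric. With $R_\infty g=m(g)\sigma_*$,*
$$\|S(t)\|+\|R(t)-R_\infty\|\le\Lambda e^{-\lambda t}\qquad(t\ge0).\tag{3}$$

**(b)** *Under (2), $u_\varepsilon\overset{*}{\rightharpoonup}u$ in $\mathcal U$ and $\chi_\varepsilon v_\varepsilon\overset{*}{\rightharpoonup}|O|\dot u$ in $L^\infty(0,T;L^2(\Omega))$, where $u$ is the unique solution in $\mathcal U$ of*
$$
\begin{gathered}
\bar\rho\,\ddot u-\operatorname{div}\Big(A_he(u)+\int_0^tS(t-s)e(u)(s)\,ds+R(t)g^0\Big)=f,\\
u(0)=u^0,\qquad\bar\rho\,\dot u(0)=j .
\end{gathered}\tag{4}
$$

This is the main theorem of [CD], Theorem 4.11, together with the convergence and the properties of $A_h$ and $S$ on which it rests. The coefficients are the same (§5.1).

**There is one difference.** In [CD], estimate (3) is asserted with $R_\infty=0$. That assertion is false, and §4 gives a counterexample for every $O,A,\mu$.

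If $\sigma_*\nabla m(g^0)=0$, then $R_\infty$ drops out of (4), and Theorem 1 gives the printed statement with the kernel $R-R_\infty$. This covers initial deformations that preserve the volume of the inclusions, and in particular the well-prepared data of [CD]. If the kernel were allowed to depend on $T$, the printed statement would follow for all data by cutting $R$ off after time $T$, but its decay would then say nothing.

## 2. Previous work and what is new

The only previous proof I know for this geometry and these data is that of [CD].

Memory produced by homogenization goes back to Sanchez-Palencia [SP] and, for solid–fluid mixtures, Sanchez-Hubert [SH]. Related models are treated in [FS, EMS, GM, BG]. Shamaev and Shumilova [SS] treat an incompressible Kelvin–Voigt fluid with zero initial data by the Laplace transform. The recent paper [CH] studies small elastic particles in a fluid.

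I borrow the following ideas:

- a single displacement for both phases [SH, SP];
- two-scale convergence and unfolding [N, A, CDG];
- memory kernels generated by an evolution on the cell [SP, FS];
- the representation of effective moduli by a self-adjoint operator [GP];
- test functions flattened on the inclusions, a familiar device for stiff inclusions (compare [JKO]).

What is new is the proof, the factorization (6) of all three coefficients, and the correction. The proof rests on two observations. First, composing test functions with a map that collapses each inclusion to a point makes them satisfy the incompressibility constraint exactly. This removes the pressure from the argument and the viscous stress from the macroscopic equation. Second, after one orthogonal projection, the action of the solid on the fluid is minus the adjoint of the action of the fluid on the solid.

| Task | In [CD] | Here |
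|---|---|---|
| Uniform bounds | Energy, uniform extension operators, uniform pressure estimate | Energy and Korn's inequality in $H^1_0$ |
| Passage to the limit | Three unfolded unknowns, limits of interface conditions, constrained triples of test functions | One unfolded gradient and one test function |
| Memory law | Two coupled evolution problems and four stationary auxiliary problems (Lemmas 4.9, 4.10) | One projection, one adjoint, and equation (12) |
| Symmetry, sign, decay | Separate integrations by parts and a Gronwall argument | Read off from (6) |

Section 3 is the whole proof of Theorem 1. Section 5 recovers the two-scale theorem and the positivity inequalities of [CD] from it. No result of [CD] is used.

## 3. Proof of Theorem 1

Besides Rellich's theorem and elementary functional analysis, we use two textbook facts.

**(K) Korn's inequalities** [OSY, Ch. I]. On $H^1_0(\Omega)$ we have $\|\nabla\varphi\|_{L^2}\le\sqrt2\,\|e(\varphi)\|_{L^2}$. On a bounded Lipschitz open set $U$ we have $\|\psi\|_{H^1}\le c(\|e(\psi)\|_{L^2}+\|\psi\|_{L^2})$. Hence, by Rellich's theorem, $e$ maps closed subspaces of $H^1(U)$ onto closed subspaces of $L^2(U)$. If $U$ is connected, the kernel of $e$ consists of the rigid motions.

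**(L) Liftings** [GR, Ch. I]. The trace map $H^1_0(Y)\to H^{1/2}(\partial O)$ has a bounded right inverse. A function $g\in H^{1/2}(\partial O)$ is the trace of a divergence-free field in $H^1(O)$ if and only if $m(g)=0$.

### Step 1. The coefficients, and part (a)

Let $Z=L^2(Y^s;\mathbb S)$, with inner product $(F,G)=\int_{Y^s}AF:G$. Consider the subspaces $Z_0\subset Z_1\subset Z_\sharp$ of strains $e(\psi)$ with $\psi\in H^1_\sharp(Y^s)$, where respectively

- $\psi$ agrees with a rigid motion on $\partial O$;
- $m(\psi)=0$;
- $\psi$ is unrestricted.

They are closed by (K). Let $Q$ be the orthogonal projection onto $Z_0^\perp$. For $g\in H^{1/2}(\partial O)$ and $\xi\in\mathbb S$, set
$$Dg=Qe(\psi)\quad\text{for any }\psi\in H^1_\sharp(Y^s)\text{ with trace }g,\qquad K\xi=Q\xi-D(\xi y).$$
The operator $D$ is well defined and vanishes on rigid motions, because $QZ_0=0$. It is bounded by (L). By definition,
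$$Q(\xi+e(\psi))=K\xi+D(\xi y+\psi)\qquad(\xi\in\mathbb S,\ \psi\in H^1_\sharp(Y^s)).\tag{5}$$

Let $H$ be the space of divergence-free fields in $H^1(O)$ modulo rigid motions, with
$$(h,h')_H=2\mu\int_Oe(h):e(h').$$
By (K), $H$ is a Hilbert space and $Bh=D(h|_{\partial O})$ defines a bounded operator $B:H\to Z$. Let $K^*$ be given by $K^*F:\xi=(F,K\xi)$, and define
$$\boxed{M=BB^*,\quad A_h=K^*K,\quad S(t)=-K^*Me^{-tM}K,\quad R(t)=K^*e^{-tM}D.}\tag{6}$$
Smoothness and symmetry are immediate.

*Positivity.* Suppose that $\xi\in\mathbb S$ equals $e(\psi)\in Z_\sharp$. Then $\psi$ is affine on a connected collar of $\partial Y$, and periodicity forces $\xi=0$. Since $Z_\sharp$ is closed and $\mathbb S$ is finite dimensional, there is $c>0$ with
$$\|F\|\ge c|\xi|\qquad\text{for all }F\in\xi+Z_\sharp .\tag{7}$$
This applies to $F=K\xi$, so $A_h$ is positive definite.

*Decay.* By (L), $\operatorname{ran}B=D(\ker m)=QZ_1=Z_1\cap Z_0^\perp$, which is closed. Hence there is $\lambda>0$ such that
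$$(MF,F)=\|B^*F\|_H^2\ge\lambda\|F\|^2\qquad(F\in\operatorname{ran}B).$$
Let $\Pi$ be the orthogonal projection onto $(\operatorname{ran}B)^\perp=\ker M$. Then $M\Pi=0$ and $\|e^{-tM}-\Pi\|\le e^{-\lambda t}$. Since $\Pi D$ vanishes on $\ker m$, we have $K^*\Pi Dg=m(g)\sigma_*$ for some $\sigma_*\in\mathbb S$. This proves (3).

### Step 2. The weak solution and its bounds

Let $w_\varepsilon=u_\varepsilon-u^0_\varepsilon$ and $V_\varepsilon=\{\varphi\in H^1_0(\Omega):\operatorname{div}\varphi=0\text{ in }\Omega^l_\varepsilon\}$. The density and the initial momentum are
$$\rho_\varepsilon=\rho^s(1-\chi_\varepsilon)+\rho^l\chi_\varepsilon,\qquad j_\varepsilon=\rho^s(1-\chi_\varepsilon)u^1_\varepsilon+\rho^l\chi_\varepsilon v^0_\varepsilon\rightharpoonup j.$$
The weak form of (1), integrated once in time, says that $w_\varepsilon\in\mathcal U$ takes values in $V_\varepsilon$, that $w_\varepsilon(0)=0$, and that for a.e. $t$
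$$\int_\Omega r_\varepsilon\cdot\varphi+\int_\Omega\tau_\varepsilon:e(\varphi)=0\qquad(\varphi\in V_\varepsilon),\tag{8}$$
where
$$r_\varepsilon=\rho_\varepsilon\dot u_\varepsilon-j_\varepsilon-\int_0^tf_\varepsilon,\qquad \tau_\varepsilon=(1-\chi_\varepsilon)\int_0^tAe(u_\varepsilon)+2\mu\chi_\varepsilon e(w_\varepsilon).$$

There is at most one solution. Indeed, test the equation for a difference $w$ with $w(t)$. With $W=\int_0^tw$, the quantity $\int_\Omega\rho_\varepsilon|w|^2+\int_{\Omega^s_\varepsilon}Ae(W):e(W)$ is then nonincreasing and initially zero.

For existence, replace $V_\varepsilon$ by a finite-dimensional subspace, so that (8) becomes a linear ordinary differential equation. Its solution satisfies $\|\dot u_\varepsilon(0)\|_{L^2}\le c\|j_\varepsilon\|_{L^2}$. Differentiating (8) and testing with $\dot u_\varepsilon$ gives
$$\frac12\frac d{dt}\Big(\int_\Omega\rho_\varepsilon|\dot u_\varepsilon|^2+\int_{\Omega^s_\varepsilon}Ae(u_\varepsilon):e(u_\varepsilon)\Big)+2\mu\int_{\Omega^l_\varepsilon}|e(\dot u_\varepsilon)|^2=\int_\Omega f_\varepsilon\cdot\dot u_\varepsilon .$$
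This bounds $\dot u_\varepsilon$ and $(1-\chi_\varepsilon)e(u_\varepsilon)$ in $L^\infty(0,T;L^2)$, and $\chi_\varepsilon e(\dot u_\varepsilon)$ in $L^2(0,T;L^2)$. Integrating the last bound in time bounds $\chi_\varepsilon e(u_\varepsilon)$ in $L^\infty(0,T;L^2)$ as well. By (K), $u_\varepsilon$ is bounded in $\mathcal U$, uniformly in $\varepsilon$ and in the subspace. A weak-$*$ limit along increasing subspaces with dense union solves (8) and obeys the same bounds.

### Step 3. Compactness

Along a subsequence, $u_\varepsilon\overset{*}{\rightharpoonup}u$ in $\mathcal U$. By the Rellich and Ascoli theorems, $u_\varepsilon\to u$ in $C([0,T];L^2)$. Thus $u(0)=u^0$ and $\chi_\varepsilon u_\varepsilon\rightharpoonup|O|u$. Differentiating in $t$ and using the bounds gives
$$\chi_\varepsilon v_\varepsilon\overset{*}{\rightharpoonup}|O|\dot u,\qquad r_\varepsilon\overset{*}{\rightharpoonup}r:=\bar\rho\,\dot u-j-\int_0^tf\qquad\text{in }L^\infty(0,T;L^2).$$

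Let $w=u-u^0$. Along a further subsequence,
$$\mathcal T_\varepsilon\nabla w_\varepsilon\rightharpoonup\nabla w+\nabla_yw_1\quad\text{in }L^2((0,T)\times\Omega\times Y),\tag{9}$$
with $w_1\in L^2((0,T)\times\Omega;H^1_\sharp(Y))$. This is standard [N, A], and we recall the argument. Let $G$ be the weak limit. For $\theta\in C^\infty_c((0,T)\times\Omega)$ and a smooth periodic divergence-free field $\Psi$,
$$\iint\theta\,\nabla w_\varepsilon\,\Psi(x/\varepsilon)=-\iint w_\varepsilon\,\big(\nabla\theta\cdot\Psi(x/\varepsilon)\big).$$
Since $w_\varepsilon\to w$ strongly in $L^2$, the limit gives $\int_Y(G-\nabla w)\Psi\,dy=0$. By Fourier series in $y$, $G-\nabla w$ is a periodic gradient.

Define
$$u_1=u^0_1+w_1,\quad\gamma=e(u)+e_y(u_1),\quad\Gamma=\int_0^t\gamma\quad\text{on }Y^s,\qquad h=e(w)y+w_1\quad\text{on }O.$$
For $\Omega'\Subset\Omega$ and small $\varepsilon$, we have $\mathcal T_\varepsilon\chi_\varepsilon=1_O$ on $\Omega'\times Y$. So (9) gives $\operatorname{div}_yh=0$, that is, $h(t,x)\in H$. By (2) and (9), weakly in $L^2((0,T)\times\Omega'\times Y)$,
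$$\mathcal T_\varepsilon\tau_\varepsilon\rightharpoonup\tau:=1_{Y^s}A\Gamma+1_O\,2\mu e_y(h).$$

### Step 4. The test function

Fix a smooth periodic vector field $\omega$ with $\omega(y)=y$ on $O$, and put
$$\pi_\varepsilon(x)=x-\varepsilon\,\omega(x/\varepsilon).$$
This map tends uniformly to the identity, has bounded gradient, and is *constant on each inclusion*.

Let $V=\{\psi\in H^1_\sharp(Y):\operatorname{div}\psi=0\text{ in }O\}$. For $\psi\in V$, a vector field $\varphi\in C^\infty_c(\Omega)$ and a scalar $\theta\in C^\infty_c(\Omega)$, set
$$\varphi_\varepsilon(x)=\varphi(\pi_\varepsilon(x))+\varepsilon\,\theta(\pi_\varepsilon(x))\,\psi(x/\varepsilon).$$
For small $\varepsilon$, these functions are supported in a fixed compact subset of $\Omega$. On each inclusion, $\varphi_\varepsilon$ is a constant plus a multiple of $\psi(x/\varepsilon)$, so $\varphi_\varepsilon\in V_\varepsilon$. Moreover $\varphi_\varepsilon\to\varphi$ in $L^2$, and by the chain rule
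$$\mathcal T_\varepsilon e(\varphi_\varepsilon)\to e(\varphi)-e_y(\nabla\varphi\,\omega)+\theta\,e_y(\psi)\quad\text{strongly in }L^2(\Omega\times Y).$$
Insert $\varphi_\varepsilon$ in (8), unfold, and take the weak limit in $L^2(0,T)$:
$$\int_\Omega r\cdot\varphi+\int_\Omega\int_Y\tau:\big(e(\varphi)-e_y(\nabla\varphi\,\omega)+\theta\,e_y(\psi)\big)=0.\tag{10}$$

### Step 5. The limit equation

Take $\varphi=0$ in (10). Since $V$ is separable, for a.e. $(t,x)$,
$$(\Gamma,e(\psi))+(h,\psi)_H=0\qquad(\psi\in V).\tag{11}$$
Choosing $\psi$ rigid in $O$ gives $\Gamma\perp Z_0$. Hence $Q\Gamma=\Gamma$ and $Q\gamma=\gamma$, and (11) becomes $(\Gamma,B\psi)+(h,\psi)_H=0$. Every element of $H$ extends to an element of $V$, so
$$h=-B^*\Gamma .$$
On $\partial O$ we have $e(u)y+u_1=g^0+h$. Thus (5) gives $\gamma=Ke(u)+Dg^0+Bh$, that is,
$$\boxed{\dot\Gamma+M\Gamma=Ke(u)+Dg^0,\qquad\Gamma(0)=0.}\tag{12}$$
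By variation of constants,
$$\gamma(t)=\dot\Gamma(t)=Ke(u)(t)-\int_0^tMe^{-(t-s)M}Ke(u)(s)\,ds+e^{-tM}Dg^0.\tag{13}$$

Now take $\theta=0$ in (10). The test strain $e(\varphi)-e_y(\nabla\varphi\,\omega)$ vanishes on $O$. By (5), its image under $Q$ is $Ke(\varphi)$, because $(e(\varphi)-\nabla\varphi)y$ is a rigid motion. Therefore
$$\int_\Omega\Big(\bar\rho\,\dot u-j-\int_0^tf\Big)\cdot\varphi+\int_\Omega K^*\Gamma:e(\varphi)=0,\tag{14}$$
and by density this holds for all $\varphi\in H^1_0(\Omega)$. By (6) and (13), $K^*\gamma$ is the stress in (4). So (14) is (4) integrated once in time, including the condition $\bar\rho\,\dot u(0)=j$.

### Step 6. Uniqueness

Let $u\in\mathcal U$ be the difference of two solutions of (4), and define $\Gamma$ by (12) with $g^0=0$. Then (14) holds with $j=0$ and $f=0$. Take $\varphi=u(t)$ and use (12):
$$\frac12\frac d{dt}\int_\Omega\big(\bar\rho|u|^2+\|\Gamma\|^2\big)=-\int_\Omega\|B^*\Gamma\|_H^2\le0 .$$
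Hence $u=0$. The limit is therefore unique, and the whole sequence converges. ∎

*Remark.* Any other extension of the solid displacement that is bounded in $L^\infty(0,T;H^1_0)$, such as the one in [CD], has the same limit. By Poincaré's inequality in each inclusion, it differs from ours by at most $c\varepsilon$ in $L^\infty(0,T;L^2)$.

## 4. The residual stress cannot be removed

An incompressible inclusion keeps its volume. If it is initially inflated, the solid around it never relaxes completely. In the proof of [CD, Lemma 4.9], decay is obtained from a divergence-free lifting of the boundary displacement, and such a lifting exists only when the flux $m$ is zero.

**Proposition 2.** *For every $O,A,\mu$ we have $\sigma_*\ne0$. Moreover, there are data satisfying (2) for all $T$ whose limit satisfies no equation of the form (4) on $(0,\infty)$ with $R(t)\to0$, whatever $A_h$ and $S$ are used.*

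*Proof.* Let $\iota=A^{-1}I\in\mathbb S$. For $\psi\in H^1_\sharp(Y^s)$,
$$(\iota,e(\psi))=\int_{Y^s}\operatorname{div}\psi=-m(\psi).$$
Hence $\iota\perp Z_1$, so $Q\iota=\Pi\iota=\iota$ and $(\iota,Dg)=-m(g)$.

Take $g=\iota y$. Then $K\iota=\iota-Dg$ and $m(g)=|O|\,A\iota:\iota>0$. Therefore
$$m(g)\,\sigma_*:\iota=(\Pi Dg,\iota-Dg)=-m(g)-\|\Pi Dg\|^2<0,$$
and $\sigma_*\neq0$.

Now fix $0\ne\theta\in C^\infty_c(\Omega)$. Take zero initial velocities and $u^0_\varepsilon=\varepsilon\theta(x)\omega(x/\varepsilon)$, so that $u^0=0$ and $g^0=\theta(x)y$. Take $f_\varepsilon=f=-\operatorname{div}(R(t)g^0)$, with $R$ from (6). By Theorem 1, the limit is $u=0$ for every $T$.

If $u=0$ satisfied (4) with a kernel $\widetilde R(t)\to0$, then $f(t)=-\operatorname{div}(\widetilde R(t)g^0)$ would tend to zero. But (3) gives $f(t)\to-N|O|\,\sigma_*\nabla\theta$. This is not zero, because no directional derivative of $\theta$ vanishes identically. ∎

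More generally, suppose that (4) holds for all $t>0$ both with $R$ and with a decaying kernel, for the same $A_h$ and $S$. Subtracting and letting $t\to\infty$ gives $\sigma_*\nabla m(g^0)=0$. So the condition in §1 describes exactly the data for which the printed statement holds.

## 5. The companion results

This section is not needed for the proof of Theorem 1.

### 5.1. The two-scale system and the identity of the coefficients

We recover [CD, Theorem 4.5]. Put $v=\dot h=-B^*\gamma$. By (13), $\gamma\in L^\infty(0,T;L^2(\Omega;Z))$, so $v\in L^\infty(0,T;L^2(\Omega;H))$.

**The pressure.** The map $\operatorname{div}:H^1_0(Y)\to L^2(O)$ has a bounded right inverse $q\mapsto\psi_q$: multiply the gradient of the Newtonian potential of $1_Oq$ by a cutoff equal to $1$ on $O$. Define $P$ by
$$\int_OPq=\int_Y\tau:e(\psi_q)\qquad(q\in L^2(O)).$$
Then $P(0)=0$ and $p:=\dot P\in L^\infty(0,T;L^2(\Omega\times O))$. Put
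$$\sigma=1_{Y^s}A\gamma+1_O\,(2\mu e_y(v)-pI).$$

For $\psi\in H^1_\sharp(Y)$, apply (11) to $\psi-\psi_{\operatorname{div}\psi}\in V$ and differentiate in $t$. This gives $\int_Y\sigma:e(\psi)=0$. The choice $\psi=\xi\omega$, together with (5), gives
$$\int_Y\sigma:\xi=(\gamma,\xi-e(\xi\omega))=K^*\gamma:\xi .$$
Thus $K^*\gamma$ is the mean stress, and
$$\bar\rho\,\ddot u-\operatorname{div}\int_Y\sigma\,dy=f,$$
$$
\begin{gathered}
\operatorname{div}_y\sigma=0\ \text{ on the torus},\qquad\operatorname{div}_yv=0\ \text{ in }O,\\
e(u)y+u_1=g^0+\int_0^tv\quad\text{on }\partial O,\text{ modulo rigid motions}.
\end{gathered}\tag{15}
$$
With the initial conditions in (4), this is the two-scale system of [CD].

**The coefficients.** Replace $e(u)$ by any prescribed history $E(t)$. Every solution of (15) satisfies (11) with $h=\int_0^tv$, and hence (13). Its mean stress is therefore $A_hE+S*E+Rg^0$, where $*$ denotes convolution on $(0,t)$. In [CD], $A_h$, $S$ and $R$ are the coefficients of this same mean stress, so they agree with (6).

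**The microscopic fields.** By (2), (9) and the bounds of Step 2,
$$\mathcal T_\varepsilon\nabla u_\varepsilon\overset{*}{\rightharpoonup}\nabla u+\nabla_yu_1\quad\text{in }L^\infty(0,T;L^2(\Omega\times Y^s)).$$
Differentiating (9) in $t$ and using the bound on $\chi_\varepsilon e(v_\varepsilon)$ gives $\mathcal T_\varepsilon e(v_\varepsilon)\rightharpoonup e_y(v)$ in $L^2((0,T)\times\Omega'\times O)$ for $\Omega'\Subset\Omega$.

The integrated pressure $P_\varepsilon=\int_0^tp_\varepsilon$ is the multiplier for which (8) holds for all $\varphi\in H^1_0(\Omega)$, with $\tau_\varepsilon-\chi_\varepsilon P_\varepsilon I$ in place of $\tau_\varepsilon$. Testing with a rescaled copy of $\psi_q$ in one cell gives
$$\int_O(\mathcal T_\varepsilon P_\varepsilon)\,q=\int_Y\mathcal T_\varepsilon\tau_\varepsilon:e(\psi_q)+\varepsilon\int_Y\mathcal T_\varepsilon r_\varepsilon\cdot\psi_q .$$
Hence $\mathcal T_\varepsilon P_\varepsilon\overset{*}{\rightharpoonup}P$ in $L^\infty(0,T;L^2(\Omega'\times O))$.

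No subsequence is needed. Indeed, $u$ and the data determine $\gamma$ and $e_y(h)$, hence $e_y(w_1)$ on all of $Y$, and hence $\nabla_yw_1$.

**The energy identity.** In the sense of distributions, $\bar\rho\,\ddot u=\operatorname{div}K^*\gamma+f$ and $\dot\gamma+M\gamma=Ke(\dot u)$. Mollify both equations in $t$, test them with the mollified $\dot u$ and $\gamma$ respectively, and add. The coupling terms cancel. Removing the mollification gives, in $\mathcal D'(0,T)$,
$$\frac12\frac d{dt}\int_\Omega\big(\bar\rho|\dot u|^2+\|\gamma\|^2\big)+2\mu\int_\Omega\int_O|e_y(v)|^2=\int_\Omega f\cdot\dot u .$$

### 5.2. The positivity inequalities

We recover [CD, Proposition 4.13]. Its hypothesis is that for $\xi\neq0$ there is no periodic equilibrium strain $\xi+e(\zeta)$ in $Y^s$ such that, on $\partial O$, the displacement $\xi y+\zeta$ is rigid and the traction is a constant multiple of $\nu$.

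**Proposition 3.** *Under this hypothesis there is $c>0$ with the following properties. Let $\widehat S$ be the Laplace transform of $S$, let $\operatorname{Re}z>0$, and let $\xi$ be a complex symmetric matrix. Then $a=(A_h+\widehat S(z))\xi:\overline{z\xi}$ satisfies*
$$\operatorname{Re}a\ge c\Big(\operatorname{Re}z+\frac{|z|^2}{1+|z|^2}\Big)|\xi|^2,\qquad\operatorname{Im}a\,\operatorname{Im}z\le-c|\operatorname{Im}z|^2|\xi|^2 .$$
*If $E\in W^{1,1}(0,T;\mathbb S)$, $E(0)=0$ and $J=e^{-t}*\dot E$, then*
$$\int_0^T(A_hE+S*E):\dot E\,dt\ge c\Big(|E(T)|^2+\int_0^T|J|^2dt+|J(T)|^2\Big).$$

*Proof.* We first show that $B^*K$ is injective. By (5), $K\xi=Q(\xi-e(\xi\omega))$, so $K\xi=\xi+e(\zeta)$ with $\xi y+\zeta$ rigid on $\partial O$. If $B^*K\xi=0$, then $K\xi$ is orthogonal to $Z_0\oplus\operatorname{ran}B=Z_1$. Thus there is a constant $\kappa$ such that $(K\xi,e(\psi))=\kappa\,m(\psi)$ for all periodic $\psi$. This says that $K\xi$ is in equilibrium with traction $-\kappa\nu$, so $\xi=0$. Hence $\|B^*K\xi\|_H\ge c|\xi|$.

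Complexify the spaces and put $F=z(z+M)^{-1}K\xi$. By (6), $(A_h+\widehat S(z))\xi=K^*F$, so
$$a=(F,zK\xi)=(F,(z+M)F)=\bar z\|F\|^2+\|B^*F\|_H^2 .$$
Since $F=K\xi-z^{-1}MF\in\xi+Z_\sharp$, (7) gives $\|F\|\ge c|\xi|$. Since $(z+B^*B)B^*F=zB^*K\xi$, we also have
$$(|z|+\|B\|^2)\,\|B^*F\|_H\ge c|z||\xi|.$$
The first two inequalities follow.

For the last one, define $\gamma$ by (13) with $E$ in place of $e(u)$ and $g^0=0$, and put $b=B^*\gamma$. Then $\dot\gamma+M\gamma=K\dot E$ and $\gamma(0)=0$, so
$$\int_0^T(A_hE+S*E):\dot E\,dt=\tfrac12\|\gamma(T)\|^2+\int_0^T\|b\|_H^2\,dt.\tag{16}$$
By (7), the right side controls $|E(T)|^2$. It also controls $\|b(T)\|_H^2$. Convolving $\dot b+B^*Bb=B^*K\dot E$ with $e^{-t}$ gives
$$B^*KJ=b+(B^*B-I)(e^{-t}*b).$$
Both the $L^2$ and the $L^\infty$ norm in time of $e^{-t}*b$ are at most $\|b\|_{L^2(0,T;H)}$. Hence (16) also controls $\int_0^T|J|^2$ and $|J(T)|^2$. ∎
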